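\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\graf}{\mathsf{\Gamma}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\title[Topological complexity of special groups]{The topological complexity of special groups is virtually maximal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the topological complexity, and all higher topological complexities, of every sufficiently deep finite cover of a compact special cube complex. For ordered configuration spaces of a graph, with any number of particles, we show that no cover is needed for $\TC_r$ once $r$ is at least the number of essential vertices. Both results follow from a new lower bound for groups acting on cube complexes.
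\end{abstract}

\maketitle

\section{Introduction}

The Lusternik--Schnirelmann category of an aspherical space is the cohomological dimension of its fundamental group \cite{EG}. Farber asked for a comparable description of topological complexity \cite{Farber06}, and configuration spaces of graphs have long served as a test case. We answer this question, up to finite index, for the fundamental groups of the compact special cube complexes of Haglund and Wise \cite{HW}. This class contains all graph braid groups and all right-angled Artin groups. Up to finite index, it also contains all right-angled Coxeter groups and all cocompactly cubulated hyperbolic groups \cite{Agol}.

Write $\TC_r(G)$ for the $r$th topological complexity \cite{Farber03,Rudyak} of the classifying space of $G$, and $Z(G)$ for the center of $G$.

\begin{theorem}\label{thm:special}
Let $G$ be the fundamental group of a compact special cube complex. There is a subgroup $G'\leq G$ of finite index such that, for every subgroup $H\leq G'$ of finite index and every $r\geq2$,
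\[\TC_r(H)=r\,\cd(H)-\mathrm{rk}\,Z(H).\]
\end{theorem}

One cannot always take $G'=G$. The group $\Z^2*\Z$ is centerless of dimension $2$, but its topological complexity is $3$ \cite{CP}.

For pure graph braid groups we can often dispense with the subgroup. Let $\graf$ be a finite connected graph with $m(\graf)\geq1$ essential vertices, meaning vertices of valence at least $3$. Let $P_k(\graf)$ be the fundamental group of the space $\Conf_k(\graf)$ of $k$ distinct ordered points in $\graf$.

\begin{theorem}\label{thm:graphs}
Suppose that $n=\cd(P_k(\graf))$ is at least $2$. For $r\geq\min\{k,m(\graf)\}$,
\[\TC_r(\Conf_k(\graf))=rn.\]
If $n=\min\{k,m(\graf)\}$, then the equality holds for every $r\geq2$.
\end{theorem}

If $n\leq1$, the group is free and its complexity is known. Thus $\TC_{r+1}-\TC_r$ is eventually equal to the category for every $\Conf_k(\graf)$, as predicted by a conjecture of Farber and Oprea \cite{FO} that fails for general finite complexes \cite{FKS}. We give no combinatorial formula for $n$. When $n$ and $r$ are both less than $\min\{k,m(\graf)\}$, we determine $\TC_r$ only after passing to a finite cover.

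The method also applies to groups that are not special. An action on a tree is called acylindrical if the fixed sets of nontrivial elements have uniformly bounded diameter.

\begin{theorem}\label{thm:manifolds}
Let $X$ be a closed aspherical manifold of dimension $n\geq2$ whose fundamental group acts acylindrically on a tree with no global fixed point. Then $\TC_r(X)=rn$ for every $r\geq2$. In particular, $\TC_r(X)=3r$ for every closed orientable aspherical $3$-manifold that is not geometric.
\end{theorem}

The invariants $\TC_r$ were previously computed for right-angled Artin groups \cite{CP,GGY}, for torsion-free hyperbolic groups \cite{FM,Dranishnikov20,HL}, and for certain toral relatively hyperbolic groups \cite{Li,HL}. For a general group with a finite classifying space, the lower bound of \cite{EFMO} falls short of $r\,\cd$ by the largest dimension of the centralizer of a nontrivial element. For graphs with $m(\graf)\geq2$, Knudsen \cite{Knudsen} proved that $\TC_r(\Conf_k(\graf))\geq r\min\{\lfloor k/2\rfloor,m(\graf)\}$ for $k\geq4$. This settles the stable range $k\geq2m(\graf)$, as conjectured by Farber \cite{Farber05}. Below that range, the answer was known for particular families, such as trees and banana graphs \cite{AGH,LR}.

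Knudsen's proof uses the criterion of \cite{GLO,FO}, which requires two subgroups of full dimension whose conjugates intersect trivially. He finds two tori, which differ by a relabeling of the particles. In general there are no such subgroups. For example, $\Conf_2$ of the complete graph on five vertices is homotopy equivalent to a closed surface \cite{Abrams}, so all subgroups of full dimension have finite index.

Our idea is to separate the supports of two cocycles instead of two subgroups. Theorem \ref{thm:general} says that it suffices to separate them in the quotients of finitely many trees, chosen so that every non-cyclic centralizer fixes a point in one of them. We achieve this separation in a finite cover to prove Theorem \ref{thm:special}, and by relabeling particles to prove Theorem \ref{thm:graphs}.

\subsection{Conventions}
Topological complexity is normalized to vanish on a point, and $r\geq2$ throughout. Chains and modules are taken over a field $\F$. For a pair of $G$-spaces and an $\F G$-module $M$, we write $H^G_*(Y,Y';M)$ for the homology of the Borel construction with local coefficients. If $Y$ is contractible, then $H_*^G(Y;M)=H_*(G;M)$.

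Actions on trees are simplicial and without inversions. A subgroup is \emph{elliptic} in a tree if it fixes a point. Recall that a group with a finite orbit is elliptic.

\section{Special groups and graph braid groups}\label{section:special}

Let $A_V$ be a right-angled Artin group with finite generating set $V$. For $U\subseteq V$, let $A_U$ be the subgroup generated by $U$, and let $\rho_U:A_V\to A_U$ be the retraction killing the other generators. The group $A_V$ is torsion-free and residually finite. It acts freely on the universal cover $Y_V$ of its Salvetti complex, which is a CAT(0) cube complex with vertex set $A_V$.

The edges and hyperplanes of $Y_V$ are labeled by $V$. The hyperplanes with label $v$ are pairwise disjoint, so they are dual to a tree $T_v$. The quotient $A_V\backslash T_v$ is a circle with one vertex, and the vertex stabilizers are the conjugates of $A_{V\setminus\{v\}}$.

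A compact connected cube complex is \emph{special} if it admits a local isometry to a Salvetti complex \cite{HW}. Its fundamental group is then a \emph{convex cocompact} subgroup of some $A_V$, meaning that it acts cocompactly on a nonempty convex subcomplex of $Y_V$.

\begin{definition}
A nonempty subset $B\subseteq V$ is \emph{dominant} if the graph on $B$ joining non-commuting pairs is connected, and no element of $V\setminus B$ commutes with every element of $B$.
\end{definition}

\begin{lemma}\label{lem:centralizers}
If $B$ is dominant, then the centralizer of a nontrivial element of $A_V$ is either cyclic or elliptic in $T_b$ for some $b\in B$.
\end{lemma}
\begin{proof}
By the centralizer theorem of \cite{Servatius}, a non-cyclic centralizer of a nontrivial element is conjugate into $A_{U_1}\times A_{U_2}$, where $U_1$ and $U_2$ are disjoint nonempty subsets of $V$ that commute with each other. Suppose that $B\subseteq U_1\cup U_2$. By connectivity, $B$ lies in one of the two sets, and the elements of the other contradict dominance. Hence $U_1\cup U_2$ omits some $b\in B$.
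\end{proof}

Call a convex cocompact subgroup $G\leq A_V$ \emph{irreducible} if $V$ is dominant, $G$ is not cyclic, and $G$ is elliptic in no $T_v$. Subgroups of finite index in $G$ inherit the last two properties, so they are centerless by Lemma \ref{lem:centralizers}. The next two lemmas are known (for the second, compare \cite{Dranishnikov19}), and we include their short proofs.

\begin{lemma}\label{lem:decomposition}
A convex cocompact subgroup $G\leq A_V$ has a subgroup of finite index of the form $\Z^c\times G_1\times\cdots\times G_t$, where each $G_j$ is irreducible in some right-angled Artin group.
\end{lemma}
\begin{proof}
We use induction on $|V|$. Let $G$ act cocompactly on the convex subcomplex $X$. There is nothing to prove if $G$ is cyclic or irreducible.

If $G$ is elliptic in $T_v$, we may assume that $G\leq A_{V\setminus\{v\}}$. The gate projection of $X$ to $Y_{V\setminus\{v\}}$ is then a convex subcomplex on which $G$ acts cocompactly, so induction applies.

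If $V$ is not dominant, then $Y_V=Y_{U_1}\times Y_{U_2}$ for a nontrivial partition of $V$, and $X=X_1\times X_2$ by convexity. Fix a vertex $x$ of $X_2$. An element of $G$ carrying one vertex of $X_1\times\{x\}$ to another lies in $A_{U_1}$. Therefore $G\cap A_{U_1}$ acts cocompactly on $X_1$, and likewise for $U_2$. The product of these two groups acts cocompactly on $X$, so it has finite index in $G$. Induction applies to each factor.
\end{proof}

\begin{lemma}\label{lem:field}
Let $G$ act freely and cocompactly on a contractible complex $X$, and set $n=\cd(G)$. There is a field $\F$ with $H^n_c(X;\F)\neq0$, and $H_n(G;M)\neq0$ for $M=\mathrm{Hom}_\F(\F G,\F)$.
\end{lemma}
\begin{proof}
The module $H^n(G;\Z G)$ is nonzero and finitely generated, and $H^n_c(X;\F)\cong H^n(G;\Z G)\otimes\F$ for any field \cite[VIII.6--7]{Brown}. A simple quotient of this module is a vector space over some prime field $\F$, which gives the first claim. The complex $C_*(X)\otimes_GM$ is the complex of locally finite chains of $X$. It is dual to the complex of finitely supported cochains, which gives the second.
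\end{proof}

We turn to graphs, from which we erase all bivalent vertices. Let $V(\graf,k)$ be the set of pairs $(h,i)$, where $h$ is a half-edge at an essential vertex $v(h)$ and $1\leq i\leq k$. Declare distinct generators $(h,i)$ and $(h',i')$ to commute exactly when $v(h)\neq v(h')$ and $i\neq i'$. The corresponding Salvetti complex has dimension $\min\{k,m(\graf)\}$, and the symmetric group $\Sigma_k$ acts on it by relabeling.

The following is a variant of the embedding of Crisp and Wiest \cite{CW}, which was applied to topological complexity in \cite{JS}.

\begin{proposition}\label{prop:embedding}
The space $\Conf_k(\graf)$ is aspherical, and $P_k(\graf)$ is isomorphic to a convex cocompact subgroup of $A_{V(\graf,k)}$ whose conjugacy class is preserved by $\Sigma_k$.
\end{proposition}
\begin{proof}
The space $\Conf_k(\graf)$ is connected, and it is homotopy equivalent to the following finite cube complex \cite{Swiatkowski,CL}. A $0$-cube places each particle at an essential vertex or on an edge, with at most one particle at each vertex, and records the order of the particles on each edge. A $1$-cube moves a particle $i$ from a vertex $v(h)$ onto an edge through the half-edge $h$. We orient it in this direction and label it $(h,i)$. A set of $1$-cubes at a $0$-cube spans a cube exactly when they involve distinct particles and distinct vertices.

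At each $0$-cube, a given label occurs on at most one incident $1$-cube, and incident $1$-cubes span a cube exactly when their labels commute pairwise. Hence the labeling defines a local isometry to the Salvetti complex. This map is $\Sigma_k$-equivariant, and the claims follow.
\end{proof}

\section{A general lower bound}\label{section:bound}

For a group $A$, let $\Delta\leq A^r$ be the diagonal subgroup, and set $D(A)=A^r/\Delta$. The invariant $\TC_r(A)$ is the sectional category of the covering of $(BA)^r$ with fiber $D(A)$ \cite{FO}. The following upper bound is due to Grant for $r=2$ \cite{Grant}.

\begin{lemma}\label{lem:upper}
If $Z\leq A$ is central and $\Delta Z\leq A^r$ is its diagonal copy, then $\TC_r(A)\leq\cd(A^r/\Delta Z)$. In particular, $\TC_r(A)\leq r\,\cd(A)$.
\end{lemma}
\begin{proof}
The covering associated to $\Delta Z$ maps to the covering associated to $\Delta$. It is pulled back from the universal cover of $B(A^r/\Delta Z)$, whose sectional category is $\cd(A^r/\Delta Z)$.
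\end{proof}

For a nonempty set $D$, let $E(D)$ be the contractible semisimplicial complex whose $p$-cells are the tuples in $D^{p+1}$. For $K\leq A^r$ and an $\F K$-module $M$, any cellular $K$-map $EK\to E(D(A))$ induces the same \emph{comparison map}
\[H_*(K;M)\longrightarrow H_*\big(C_*(E(D(A)))\otimes_KM\big).\]
The target is a form of Adamson homology, whose relation to sectional category is studied in \cite{BCE}.

\begin{definition}
A subgroup $K\leq A^r$ is \emph{$N$-visible in $A$} if the comparison map is nonzero in degree $N$ for some $\F K$-module $M$.
\end{definition}

\begin{lemma}\label{lem:visible}
Fix the field $\F$.
\begin{enumerate}
\item Let $\varphi:G\to A$ be a homomorphism. If $\varphi^r$ maps some subgroup $K\leq G^r$ isomorphically onto an $N$-visible subgroup, then $\TC_r(G)\geq N$.
\item If $K$ is $N$-visible in $A$ and $K'$ is $N'$-visible in $A'$, then $K\times K'$ is $(N+N')$-visible in $A\times A'$.
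\item If $K\cong\Z^N$ acts freely on $D(A)$, then $K$ is $N$-visible in $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\TC_r(G)=s<N$. Local sections over $s+1$ open sets, together with a partition of unity, give an equivariant map from $(EG)^r$ to the $s$-skeleton of $E(D(G))$. Applying $\varphi$, we obtain a $K$-map from a model of $EK$ to the $s$-skeleton of $E(D(A))$. The comparison map therefore vanishes in degree $N$, which proves (1).

For (2), we have $D(A\times A')=D(A)\times D(A')$. The comparison map for $K\times K'$, followed by the Alexander--Whitney map, is the tensor product of the two comparison maps, so the K\"unneth theorem applies. In (3), the complex $E(D(A))$ is a model for $EK$, so the comparison map is an isomorphism.
\end{proof}

Free actions, as in (3), underlie the criterion of \cite{GLO,FO}. To go beyond them, let $A$ act on a finite-dimensional CAT(0) cube complex $Y$. An $A$-invariant family of pairwise disjoint hyperplanes, none of which is inverted by $A$, is dual to an $A$-tree $T$. We call the equivariant collapse map $\pi:Y\to T$ a \emph{splitting}. It is surjective, and the preimages of points and of subtrees are convex.

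\begin{definition}
A \emph{region} for a subgroup $G\leq A$ is the complement $O\subseteq Y$ of a $G$-invariant subcomplex. It is \emph{$n$-essential} if the map
\[H_n(G;M)=H_n^G(Y;M)\longrightarrow H_n^G(Y,Y\setminus O;M)\]
is nonzero for some $\F G$-module $M$.
\end{definition}

\begin{theorem}\label{thm:general}
Let $A$ be torsion-free, and let $\pi_j:Y\to T_j$ be a finite nonempty collection of splittings. For $1\leq a\leq r$, let $O_a$ be an $n_a$-essential region for a subgroup $G_a\leq A$. Suppose that
\begin{enumerate}
\item the centralizer of each nontrivial element of $A$ is cyclic or is elliptic in some $T_j$;
\item for each $j$, the images of $O_1,\ldots,O_r$ in $A\backslash T_j$ have empty intersection;
\item the sum $N=n_1+\cdots+n_r$ is greater than $r$.
\end{enumerate}
Then $G_1\times\cdots\times G_r$ is $N$-visible in $A$. In particular, $\TC_r(A)\geq N$.
\end{theorem}

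The proof occupies Section \ref{section:proof}. We first derive the three main results, starting with the simplest.

\begin{proof}[Proof of Theorem \ref{thm:manifolds}]
Let $A=\pi_1(X)$, which is torsion-free. Pass to the minimal invariant subtree, and let $Y$ be its barycentric subdivision. We use the identity of $Y$ as the only splitting.

If $g\neq1$ is elliptic, then its centralizer preserves the bounded subtree $Y^g$, so it is elliptic. Otherwise, the centralizer acts by translations on the axis of $g$. This action is faithful by acylindricity, so the centralizer is cyclic. Thus condition (1) holds.

Let $O_1$ and $O_2=\cdots=O_r$ be the orbits of the two open halves of an original edge. They are disjoint, since there are no inversions. By minimality, $A$ has no fixed point in the tree obtained by collapsing the components of $Y\setminus O_a$, so the stabilizers of these components have infinite index. They are fundamental groups of noncompact aspherical $n$-manifolds, so $H_n^A(Y\setminus O_a;\F_2)=0$. Hence $O_a$ is $n$-essential for $A$ over $\F_2$, and the equality follows from Theorem \ref{thm:general} and Lemma \ref{lem:upper}.

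By geometrization, a non-geometric closed orientable aspherical $3$-manifold has a nontrivial JSJ decomposition and is not finitely covered by a torus bundle. The action on its JSJ tree is then acylindrical \cite{WZ}.
\end{proof}

\section{Separation in finite covers}\label{section:covers}

\begin{proposition}\label{prop:irreducible}
Let $G\leq A_V$ be irreducible, acting cocompactly on the convex subcomplex $X$, and let $n$ be the top degree in which $H^*_c(X;\F)$ is nonzero. There is a subgroup $G'\leq G$ of finite index such that, for every $H\leq G'$ of finite index and every $r\geq2$, some subgroup of $H^r$ is $rn$-visible in $G'$.
\end{proposition}
\begin{proof}
The number $n\geq1$ is the cohomological dimension of $G$ over $\F$. If $n=1$, then the torsion-free group $G$ is free \cite{Dunwoody}, of rank at least $2$. Take $G'=G$, and choose $x,y\in H$ to be nontrivial powers of distinct basis elements. An element of $G^r$ fixing a point of $D(G)$ has pairwise conjugate coordinates, so $\langle x\rangle^{r-1}\times\langle y\rangle$ acts freely. Lemma \ref{lem:visible}(3) completes this case.

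Suppose that $n\geq2$. Choose a finitely supported cellular cocycle $u$ that is nonzero in $H^n_c(X;\F)$. Let $C$ be the union of the finitely many open cubes of $X$ having a face, not necessarily proper, in the support of $u$. For $v\in V$, let $S_v\subseteq T_v$ be the image of the closure of $C$, which is a finite subcomplex. Consider the set
\[\Omega=\{g\in G: gS_v\cap S_v\neq\varnothing\text{ for some }v\in V\}.\]
It is a finite union of cosets of stabilizers in $G$ of vertices of the trees $T_v$. These stabilizers have infinite index, since $G$ is elliptic in no $T_v$. A group is not a finite union of cosets of subgroups of infinite index \cite{Neumann}, so we may choose $g\in G\setminus\Omega$.

Each subgroup $A_U$ is closed in the profinite topology of $A_V$, being the fixed set of the endomorphism $\rho_U$ of a residually finite group. Hence $\Omega$ is closed in the profinite topology of $G$. Choose a normal subgroup $G'\leq G$ of finite index with $G'g\cap\Omega=\varnothing$.

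We apply Theorem \ref{thm:general} to the action of $A=G'$ on $X$, with $G_a=H$ for all $a$ and with
\[O_1=G'C,\qquad O_2=\cdots=O_r=G'gC.\]
The splittings are the maps from $X$ onto its images in the trees $T_v$. A group that is elliptic in a tree is elliptic in every invariant subtree, so condition (1) follows from Lemma \ref{lem:centralizers}. If the images of $O_1$ and $O_2$ met in $G'\backslash T_v$, then some element of $G'g$ would lie in $\Omega$. This gives (2), and (3) holds because $n\geq2$.

It remains to see that the regions are $n$-essential for $H$. Since $H$ acts freely and cocompactly, its equivariant homology with coefficients in $\mathrm{Hom}_\F(\F H,\F)$ is locally finite homology. Some locally finite cycle pairs nontrivially with $u$. As $u$ vanishes on $X\setminus O_1$, this cycle is nonzero in homology relative to $X\setminus O_1$. The same argument applies to $gu$ and $O_2$.
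\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:special}]
By Lemma \ref{lem:decomposition}, we may assume that $G=\Z^c\times G_1\times\cdots\times G_t$, where $G_j$ is irreducible and acts cocompactly on the convex subcomplex $X_j$. Set $n=\cd(G)$, and choose $\F$ as in Lemma \ref{lem:field}. If $n_j$ is the top nonzero degree of $H^*_c(X_j;\F)$, then $n=c+\sum n_j$ by the K\"unneth theorem. Let $G'_j$ be given by Proposition \ref{prop:irreducible}, and set $G'=\Z^c\times G_1'\times\cdots\times G_t'$.

Let $H\leq G'$ have finite index, so that $\cd(H)=n$. Set $H_0=H\cap\Z^c$ and $H_j=H\cap G'_j$. The subgroup $H_0^{r-1}\times1$ acts freely on $D(\Z^c)$, so it is $(r-1)c$-visible in $\Z^c$. For $j\geq1$, some subgroup of $H_j^r$ is $rn_j$-visible in $G_j'$. The product of these subgroups lies in $H^r$, and it is $(rn-c)$-visible in $G'$ by Lemma \ref{lem:visible}(2). Applying Lemma \ref{lem:visible}(1) to the inclusion of $H$ in $G'$ gives $\TC_r(H)\geq rn-c$.

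The projection of $H$ to each $G_j$ has finite index, so it is centerless. Hence $Z(H)=H_0\cong\Z^c$. The quotient $H/H_0$ embeds in $G_1\times\cdots\times G_t$, which has dimension $n-c$. Since $H^r/\Delta H_0$ has a normal subgroup $\Z^{(r-1)c}$ with quotient $(H/H_0)^r$, Lemma \ref{lem:upper} gives
\[\TC_r(H)\leq(r-1)c+r(n-c)=rn-c.\qedhere\]
\end{proof}

\section{Separation by relabeling}\label{section:graphs}

Set $V=V(\graf,k)$, and regard $G=P_k(\graf)$ as a subgroup of $A_V$ by Proposition \ref{prop:embedding}. Assume that $n=\cd(G)\geq2$, and choose $\F$ as in Lemma \ref{lem:field}. We have no description of the homology in degree $n$, so we locate essential regions by a minimality argument.

\begin{definition}
A subset $U\subseteq V$ is \emph{large} if there is a subgroup $H\leq G$, conjugate in $A_V$ into $A_U$, such that $H_n(H;M)\neq0$ for some $\F H$-module $M$. We call $H$ a \emph{witness} for $U$.
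\end{definition}

The set $V$ is large, and $\Sigma_k$ permutes the large sets by Proposition \ref{prop:embedding}.

\begin{lemma}\label{lem:minimal}
Let $U$ be a minimal large set with witness $H$, and let $U\subseteq V'\subseteq V$. Then $\rho_{V'}$ is injective on $H$. For each $u\in U$, the union $O(u)$ of the open cubes of $Y_{V'}$ having an edge labeled $u$ is an $n$-essential region for $\rho_{V'}(H)$.
\end{lemma}
\begin{proof}
Write $H=gH_0g^{-1}$ with $H_0\leq A_U$. The retraction $\rho_{V'}$ is the identity on $H_0$, so it maps $H$ isomorphically onto a conjugate of $H_0$ in $A_{V'}$. Since $O(u)$ is invariant under $A_{V'}$, it suffices to show that it is essential for $H_0$.

The components of $Y_{V'}\setminus O(u)$ are the translates of the contractible complex $Y_{V'\setminus\{u\}}$. Hence $H_n^{H_0}(Y_{V'}\setminus O(u);M)$ is a direct sum of groups $H_n(H_1;M)$, where $H_1$ is the intersection of $H_0$ with a conjugate of $A_{V'\setminus\{u\}}$. The retraction $\rho_U$ fixes $H_1$, so $H_1$ is conjugate into $A_{U\setminus\{u\}}$. Since $gH_1g^{-1}\leq G$ and $U$ is minimal, every summand vanishes. Therefore $H_n(H_0;M)$ injects into the relative homology group.
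\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
By Lemma \ref{lem:upper}, only the lower bound is at issue.

Suppose first that $r\geq\min\{k,m(\graf)\}$. Choose a minimal large set $U$. Let $W$ be the set of essential vertices occurring in $U$, and let $V'$ consist of all $(h,i)$ with $v(h)\in W$. A witness for $U$ acts freely on $Y_{V'}$, so $\min\{k,|W|\}=\dim Y_{V'}\geq n\geq2$.

For each $w\in W$, choose a half-edge $h_w$ at $w$ occurring in $U$. Fix $w_0\in W$, and let $B$ be the smaller of the two sets
\[\{(h_w,1):w\in W\},\qquad\{(h_{w_0},i):1\leq i\leq k\},\]
taking either if they have the same size. No two elements of $B$ commute, and $B$ involves every vertex of $W$ or every particle. Hence $B$ is dominant in $V'$. Moreover $2\leq|B|\leq r$, so we may list the elements of $B$ as $b_1,\ldots,b_r$, allowing repetitions.

Each $b_a$ lies in a relabeling of $U$, which is a minimal large set contained in $V'$. By Lemma \ref{lem:minimal}, there is a subgroup $H_a\leq G$ on which $\rho_{V'}$ is injective, such that $O(b_a)$ is $n$-essential for $G_a=\rho_{V'}(H_a)$.

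Apply Theorem \ref{thm:general} to the action of $A_{V'}$ on $Y_{V'}$, with the trees $T_b$ of $A_{V'}$ for $b\in B$. Condition (1) is Lemma \ref{lem:centralizers}. In the circle $A_{V'}\backslash T_b$, the region $O(b)$ maps to the open edge. For any other $b'\in B$, the region $O(b')$ maps to the vertex, since no cube carries both labels. This gives (2), and (3) holds because $n\geq2$. Lemma \ref{lem:visible}(1), applied to $\rho_{V'}|_G$, now shows that $\TC_r(G)\geq rn$.

Suppose next that $n=\min\{k,m(\graf)\}=\dim Y_V$, and let $r\geq2$ be arbitrary. A nonzero class in $H_n(G;M)$ is a cycle in $C_n(Y_V)\otimes_GM$. It has a nonzero coefficient on some $n$-cube, whose set of labels we write as
\[B_1=\{(h_1,i_1),\ldots,(h_n,i_n)\}.\]
As there are no cubes of higher dimension, the union $O_1$ of all open cubes with label set $B_1$ is an $n$-essential region for $G$. Relabeling carries $G$ to a conjugate, so the same is true of the union $O_2$ of all open cubes with label set
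\[B_2=\{(h_1,i_2),\ldots,(h_{n-1},i_n),(h_n,i_1)\}.\]
Consecutive terms of the sequence $(h_1,i_1),(h_1,i_2),(h_2,i_2),(h_2,i_3),\ldots$ do not commute, and $B_1$ involves every particle or every essential vertex. Hence $B=B_1\cup B_2$ is dominant. The sets $B_1$ and $B_2$ are disjoint, so for each $b\in B$ one of $O_1,O_2$ maps to the open edge of $A_V\backslash T_b$ and the other maps to the vertex. Theorem \ref{thm:general} applies with $G_a=G$ for all $a$ and $O_a=O_2$ for $a>2$, and we conclude as before.
\end{proof}

\begin{remark}
For $k\geq2m(\graf)$ we have $n=m(\graf)$ \cite{Swiatkowski}, so the second statement of Theorem \ref{thm:graphs} recovers the main theorem of \cite{Knudsen}. At the other extreme, suppose that $\graf$ contains a subdivided complete graph on $2k+1$ vertices, with $k\geq2$. The sum of all products of $k$ pairwise disjoint edges of the complete graph is a mod $2$ cycle in $\Conf_k(\graf)$, and it is nonzero in $H_k(\graf^k;\F_2)$. Thus $n=k$, and $\TC_r(\Conf_k(\graf))=rk$ for all $r\geq2$.
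\end{remark}

\section{Proof of Theorem \ref{thm:general}}\label{section:proof}

Write $K=G_1\times\cdots\times G_r$, $O=O_1\times\cdots\times O_r$, $D=D(A)$, and $E=E(D)$. Choose modules $M_a$ and classes $z_a\in H_{n_a}(G_a;M_a)$ showing that the regions $O_a$ are essential. Set $M=\bigotimes M_a$ and $z=z_1\times\cdots\times z_r\in H_N(K;M)$. By the K\"unneth theorem,
\begin{equation}\label{eq:essential}
z\text{ has nonzero image in }H_N^K(Y^r,Y^r\setminus O;M).
\end{equation}
We will show that the comparison map does not kill $z$. The obstruction comes from the cells of $E$ with nontrivial stabilizer, which are of two kinds.

For $d=(g_1,\ldots,g_r)\Delta\in D$ and for a cell $\sigma=(d_0,\ldots,d_p)$ of $E$, define
\[\delta_j(d)=\{(g_1t,\ldots,g_rt):t\in T_j\},\qquad
\Phi(\sigma)=\bigcup_j\,(\pi_j^r)^{-1}\Big(\bigcap_{i=0}^p\delta_j(d_i)\Big)\subseteq Y^r.\]
The assignment $\Phi$ is $A^r$-equivariant, and passing to a face of $\sigma$ can only enlarge $\Phi(\sigma)$. By condition (2), each $\Phi(\sigma)$ is disjoint from $O$.

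Let $R\subseteq E$ consist of the cells with $\Phi(\sigma)\neq\varnothing$. Let $S$ be the union of $R$ and the cells with nontrivial stabilizer in $A^r$. Both are invariant subcomplexes.

Any cell may be translated so that $d_0=\Delta$. We can then write uniquely $d_i=(g_{i,1},\ldots,g_{i,r-1},1)\Delta$, and we let $Q_\sigma\leq A$ be the subgroup generated by the elements $g_{i,a}$. For such a cell, the definitions give two facts:
\begin{itemize}
\item the stabilizer of $\sigma$ is the diagonal copy of the centralizer of $Q_\sigma$;
\item the set $\bigcap_i\delta_j(d_i)$ is the diagonal copy of the fixed set of $Q_\sigma$ in $T_j$.
\end{itemize}
In particular, $\sigma$ lies in $R$ exactly when $Q_\sigma$ is elliptic in some $T_j$.

\begin{lemma}\label{lem:contractible}
For every cell $\sigma$ of $R$, the space $\Phi(\sigma)$ is contractible.
\end{lemma}
\begin{proof}
Assume that $d_0=\Delta$, and write $Q=Q_\sigma$. Then $\Phi(\sigma)$ consists of the tuples $(y_1,\ldots,y_r)$ such that $\pi_j(y_1)=\cdots=\pi_j(y_r)\in T_j^Q$ for some $j$. The fibers of $\pi_j$ are convex. Moving each $y_a$ along the geodesic to $y_1$ therefore deformation retracts $\Phi(\sigma)$ onto the diagonal copy of $\bigcup_jF_j$, where $F_j=\pi_j^{-1}(T_j^Q)$. Each $F_j$ is convex and $Q$-invariant. It suffices to show that the nonempty $F_j$ have a common point, since their union is then star-shaped.

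By induction, it is enough to show that a nonempty $F_j$ meets every nonempty convex $Q$-invariant subset $C\subseteq Y$. Take $t\in\pi_j(C)$, and let $t_0$ be the nearest point of $T_j^Q$. If $t\neq t_0$, then some $q\in Q$ moves the edge in which the segment $[t_0,t]$ begins, so $t_0\in[t,qt]$. Since $\pi_j(C)$ is connected and $Q$-invariant, it contains $t_0$ in either case.
\end{proof}

\begin{lemma}\label{lem:elliptic}
The class $z$ is not in the image of $H_N^K(R;M)\to H_N(K;M)$.
\end{lemma}
\begin{proof}
Subdivide $R$ barycentrically. To a simplex $\tau$ given by a flag of faces $\sigma_0<\cdots<\sigma_p$, assign the set $\Phi(\sigma_0)$. The sets assigned to the faces of $\tau$ are contained in this one.

The group $K$ acts freely on the cells $e\times\tau$ of $EK\times R$. By Lemma \ref{lem:contractible} and induction over orbits of cells, there is a $K$-map $f:EK\times R\to Y^r$ sending each $e\times\tau$ into the set assigned to $\tau$. Its image avoids $O$. The map
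\[EK\times R\longrightarrow EK\times(Y^r\setminus O),\qquad(x,y)\longmapsto(x,f(x,y)),\]
is equivariant and commutes with the projections to $EK$. Hence the homomorphism in question factors through $H_N^K(Y^r\setminus O;M)$, and the claim follows from \eqref{eq:essential}.
\end{proof}

The remaining cells of $S$ come from cyclic centralizers. We dispose of them by counting dimensions, in the spirit of the arguments for hyperbolic groups in \cite{FM,Dranishnikov20}.

\begin{lemma}\label{lem:cyclic}
We have $H_N^K(S,R;M)=0$.
\end{lemma}
\begin{proof}
Call an element of $A$ \emph{loxodromic} if it is elliptic in no $T_j$, and call its centralizer an \emph{axial} subgroup. By condition (1), an axial subgroup $L$ is infinite cyclic. Each nontrivial element of $L$ is again loxodromic, so its centralizer is a cyclic group containing $L$, and hence equals $L$. Thus distinct axial subgroups intersect trivially.

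An axial subgroup $L$ is also its own normalizer. Indeed, if $h$ inverts $L$ by conjugation, then $h^2$ lies in $L$ and is both fixed and inverted by $h$. Then $h^2=1$, which is impossible in a torsion-free group.

For an axial subgroup $L$, regard $D(L)$ as a subset of $D$, and call its translates under $A^r$ \emph{blocks}. The blocks containing the point $\Delta$ are exactly the sets $D(L)$ with $L$ axial. Since $D(L)\cap D(L')=D(L\cap L')$, distinct blocks share at most one point. Since $L$ is its own normalizer, the stabilizer of $D(L)$ in $A^r$ is $L^r\cong\Z^r$. The stabilizer in $L^r$ of a point of $D(L)$ is infinite cyclic.

We claim that the cells of $S$ not in $R$ are exactly the nonconstant tuples lying in a block. Assume that $d_0=\Delta$. If $\sigma$ is in $S$ but not in $R$, then $Q_\sigma$ centralizes a nontrivial element and is elliptic in no $T_j$. By condition (1), it is generated by a loxodromic element, so $\sigma$ is nonconstant and lies in a block. Conversely, if $\sigma$ is nonconstant and lies in $D(L)$, then $Q_\sigma$ is a nontrivial subgroup of $L$. It is centralized by $L$ and is elliptic in no $T_j$.

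It follows that
\[C_*(S,R)=\bigoplus_{\beta}C_*\Big(E(\beta),\coprod_{d\in\beta}E(\{d\})\Big),\]
where $\beta$ runs over the blocks. By Shapiro's lemma, $H_N^K(S,R;M)$ is a sum of groups $J_\beta$, one for each $K$-orbit of blocks. Since $E(\beta)$ and $E(\{d\})$ are contractible, there are exact sequences
\[H_N(K_\beta;M)\longrightarrow J_\beta\longrightarrow\bigoplus_{d}H_{N-1}(K_{\beta,d};M).\]
Here $K_\beta$ is the stabilizer of $\beta$ in $K$, the index $d$ runs over representatives of its orbits in $\beta$, and $K_{\beta,d}$ is the stabilizer of $d$ in $K_\beta$. The group $K_\beta$ embeds in $\Z^r$, and $K_{\beta,d}$ embeds in $\Z$. As $N>r\geq2$, both outer terms vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Suppose that the comparison map kills $z\in H_N(K;M)=H_N^K(E;M)$. Then $z$ also vanishes in $H_N(C_*(E,S)\otimes_KM)$. Since $K$ acts freely on the cells outside $S$, this group is $H_N^K(E,S;M)$. Hence $z$ comes from $H_N^K(S;M)$, and therefore from $H_N^K(R;M)$ by Lemma \ref{lem:cyclic}. This contradicts Lemma \ref{lem:elliptic}. So $K$ is $N$-visible in $A$, and $\TC_r(A)\geq N$ by Lemma \ref{lem:visible}(1).
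\end{proof}

\end{document}
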